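# Donaldson Wall-Crossing Formulas Via Blow-Ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leness's theorem that, on a simply connected four-manifold with $b^+=1$, the wall-crossing term of a reducible with at most two singular points is a homotopy invariant, given by an explicit formula. The formula is solved for from the simplest blow-up relations, applied to the family of all one-point blow-ups of the manifold. No concentrated instanton is glued in, and the obstructed case needs no separate treatment.

## 0: Definitions and Notation

The Donaldson invariants of a four-manifold with $b^+=1$ jump when a path of metrics meets a reducible anti-self-dual connection. The jump is easy to compute when the reducible lies in the top stratum of the Uhlenbeck compactification. In the lower strata it has been computed by building a neighborhood of the reducible out of concentrated instantons. We show that the two cases treated by Leness [Le] can be done without such a neighborhood.

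Let $X$ be a closed, oriented, simply connected, smooth four-manifold with $b^+=1$, and put $p_+=9-b^-(X)$. Let $P$ be an $SO(3)$ bundle over $X$ and $d=-p_1(P)-3$. A point of the Uhlenbeck compactification is a pair $([A],\mathbf x)$, and we call the points of $\mathbf x$ its *singular points*. The universal bundle $\mathbb P$ is defined wherever $A$ is irreducible and the point of $X$ is not singular. For $h\in H_2(X)$, and for the class $\mathbf 1$ of a point, there are the usual classes $\bar\mu(h)$ and $\bar\mu(\mathbf 1)$. We use only one property of them: they equal the slant products of $-\frac14p_1(\mathbb P)$ on the open set where no singular point lies on a chosen representing submanifold.

Suppose $\alpha\in H^2(X;\mathbb Z)$ lifts $w_2(P)$, with $\alpha^2<0$ and $\alpha^2=p_1(P)+4r$, $r\ge 0$. Take a generic path of metrics $g_t$ whose self-dual harmonic forms satisfy $\omega_{-1}\cdot\alpha<0<\omega_1\cdot\alpha$. When $\omega_t\cdot\alpha=0$, the compactified moduli space contains the reducibles $[\alpha]\times\mathrm{Sym}^rX$. If $D$ is their link in the parametrized moduli space, the *difference term* is
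$$\delta_P(\alpha)(z)=\langle\bar\mu(z),[D]\rangle .$$
The Donaldson invariant oriented by a lift $c$ of $w_2(P)$ changes by the sum of these terms, taken with signs $(-1)^{((c-\alpha)/2)^2}$. By polarization it suffices to take $z=h^m\mathbf 1^l$ with $m=d-2l$. We write $b=\langle\alpha,h\rangle$, $q=h\cdot h$ and $m_{(k)}=m(m-1)\cdots(m-k+1)$.

Kotschick and Morgan [KoM] conjectured that $\delta_P(\alpha)$ is a polynomial in $b$ and $q$ whose coefficients are homotopy invariants. The case $r=0$ is in [D1, Ko], and Yang [Y] treated $r=1$ for $SU(2)$ bundles. Algebraic surfaces are treated in [EG, FQ, GNY]. Leness [Le] proved the following.

**Theorem.** *For $r\le2$ and every $\alpha^2<0$, the term $\delta_P(\alpha)(h^m\mathbf 1^l)$ is a polynomial in $b$ and $q$ whose coefficients depend only on $r$, $d$, $l$ and $p_+$. It is given by (1.6), Proposition 2.2 and Proposition 3.0.*

His proof uses Taubes' gluing maps for both strata of $\mathrm{Sym}^2X$, the ADHM description of charge two instantons, and a deformation of the transition map between the two gluing charts. The approaches to general $r$ of Chen [C] and of Feehan and Leness [FL] also rest on gluing maps and their overlaps.

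We instead blow up $X$ at a variable point $x$. If $E$ is the exceptional sphere, then $\mu(E)$ and $\mu(E)^2$ pair trivially with classes coming from $X$, by a dimension count. On the family of blow-ups, $c_1E-E^2$ is the pullback of the diagonal of $X\times X$. Multiplying by the diagonal and integrating over $x$ loses no information. The two vanishing statements therefore determine the link pairings at level $r$ from those at level $r-1$.

This is a global form of the recursion which Nakajima and Yoshioka [NY] found for equivariant integrals over instantons on $\mathbb C^2$. The vanishing is classical [FM], and Göttsche [G] used it to determine all the coefficients once the Kotschick–Morgan conjecture is assumed. Families of iterated blow-ups were used in Seiberg–Witten theory by Liu [Li]. What we add is that, in families, the relations prove the homotopy invariance itself. We make no claim for $r\ge3$.

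From gauge theory we use the following standard facts.

* Uhlenbeck compactness, the Kuranishi model, and the generic metrics theorem, with parameters [DK, §§4.2–4.4]. A family of metrics is *generic* if the parametrized moduli spaces are regular at all irreducibles and the period map is transverse to the walls.
* Donaldson's orientations [D2], [DK, §7.1]. The moduli space is oriented by $\omega$ and a lift $c$ of $w_2$. At the reducible of class $c$ this orientation comes from the complex structure on the normal deformations. Replacing $c$ by $c'$ multiplies it by $(-1)^{((c-c')/2)^2}$.
* The connected sum of a regular irreducible connection with the *trivial* connection on $\overline{\mathbb{CP}}^2$, stated as (CS) in Section 1.4.

Section 1 sets up the link pairings for families and proves the blow-up relation. It contains all of the geometry. Sections 2 and 3 solve the relation for $r=1$ and $r=2$. Cohomology is Čech cohomology, with rational coefficients unless we say otherwise.

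## 1: Families and Links of Reducibles

### 1.1: Cohomology Classes on the Link

A *family* consists of the following data:

* a smooth bundle $\mathcal X\to B$ over a closed, oriented, simply connected manifold, whose fibers $X_s$ are four-manifolds as above;
* a complex structure on the vertical tangent bundle $T$, with Chern classes $c_1,c_2$;
* a line bundle $L\to\mathcal X$ whose class $\alpha$ has negative square on the fibers;
* generic metrics $g_{s,t}$, $t\in[-1,1]$, with $\omega_{s,-1}\cdot\alpha<0<\omega_{s,1}\cdot\alpha$.

Since $b^+$ is odd, $X$ has an almost complex structure. So it is a family over a point, with $c_1^2=p_+$ and $c_2=12-p_+$.

Products are taken over $B$. We write $\Sigma^r$ for the fiberwise symmetric product, and identify $H^*(\Sigma^r)$ with the symmetric part of $H^*(\mathcal X^r)$. On $\mathcal X\times\mathcal X^r$, with coordinates $x_0,\dots,x_r$, let $\Delta_i$ be the class dual to $\{x_0=x_i\}$.

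Fix $r\le2$. Let $\overline M$ be the Uhlenbeck space, parametrized by $(s,t)$, with $w_2\equiv\alpha$ and $p_1=\alpha^2-4r$. We orient it using the lift $\alpha$. The reducibles of class $\alpha$ form the compact set $F=B_\alpha\times\Sigma^r$, where $B_\alpha=\{(s,t):\omega_{s,t}\cdot\alpha=0\}$. Let $U$ be a small open neighborhood of $F$ containing no other reducibles, and put $W=U\setminus F$. Since $\Sigma^r\to B$ is a bundle of compact polyhedra, the projection $F\to\Sigma^r$ extends to a map $\rho:U\to\Sigma^r$ over $B$.

The stratum of $W$ with $k$ singular points has codimension $4k$. So integration over the top stratum is defined on $H^{\rm top}_c(W)$. If $\eta\in H^1_c(W)$ is the coboundary of $1\in H^0(F)$, pairing with the link is
$$\langle\theta,[D]\rangle=\int_W\eta\,\theta .$$
We fix the overall sign so that an unobstructed link with $r=0$ is a projective space with its complex orientation. The exact sequence in $H^*_c$ gives the following dimension count.

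$(*)$ *If $S\subset W$ is closed of codimension greater than $k$, every class in $H_c^{{\rm top}-k}(W)$ comes from $H^*_c(W\setminus S)$. It does so uniquely if the codimension is greater than $k+1$.*

**Lemma 1.1.** *Let $\pi:Y\to W$ be an open subset of a bundle of oriented four-manifolds over a locally compact metrizable space. Let $K\subset Y$ be closed, and suppose each fiber of $K$ has $H^i_c=0$ for $i>0$. Then $H^j(Y,Y\setminus K)=0$ for $j<4$, and a class in $H^4(Y,Y\setminus K)$ which vanishes on each fiber is zero. The same holds over $\mathbb Z$.*

*Proof.* By hypothesis $R\pi_!\mathbb Q_K$ is a sheaf in degree zero. Verdier duality [KS, Ch. III] gives
$$H^j(Y,Y\setminus K)=\mathrm{Ext}^{j-4}(\pi_!\mathbb Q_K,\mathbb Q_W).$$
Negative Ext groups vanish, and a homomorphism of sheaves is determined by its stalks. The proof over $\mathbb Z$ is the same. ∎

The hypothesis holds if the fibers of $K$ are unions of at most two closed convex balls, with at most one point removed. The next lemma is a version, for families, of a formula of [KoM].

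**Lemma 1.2.** *For small $U$ there is a class $u\in H^2(W)$ with the following property. Over the part of $W$ with at most one singular point, and away from that point,*
$$-\tfrac14p_1(\mathbb P)=-\tfrac14(u+\alpha)^2+\rho^*(\Delta_1+\dots+\Delta_r).\tag{1.1}$$

*Proof.* Fix a fiberwise metric and a small $\epsilon>0$. Put $Y=W\times\mathcal X$, and let $K\subset Y$ consist, in each fiber, of the closed $\epsilon$-balls about the points given by $\rho$. Let $\alpha_{s,t}$ be the harmonic form of class $\alpha$. Off $K$, define a section of $\mathrm{ad}\,\mathbb P$ by
$$\phi(A,y)=\int_{z\in B(y,\epsilon/2)}\langle F_A(z),\alpha_{s,t}(z)\rangle ,$$
where the integrand is parallel transported to $y$ along the geodesic.

At a reducible in $F$, the curvature is $\alpha_{s,t}$ times a parallel section $e$. A nonzero harmonic form vanishes on no open set, so $\phi$ is a positive multiple of $e$. If $U$ is small, each $A$ in $U$ is close to such a reducible outside the $\epsilon/4$-balls. Hence $\phi$ is nowhere zero, and the oriented plane bundle $\phi^\perp$ is isomorphic to $L$ on each fiber of $Y\setminus K$.

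By Lemma 1.1, $\phi^\perp$ extends uniquely to a line bundle $\mathbb L$ on $Y$, of class $\alpha$ on each fiber. The fibers are simply connected, so there is a unique $u\in H^2(W)$ with
$$c_1(\phi^\perp)=u+\alpha\quad\text{on }Y\setminus K.\tag{1.2}$$

Now restrict to the part of $W$ in the statement, and delete the singular point from $Y$ and $K$. The bundles $\mathrm{ad}\,\mathbb P$ and $\mathbb R\oplus\mathbb L$ are identified off $K$. So $-\frac14\big(p_1(\mathbb P)-(u+\alpha)^2\big)$ lifts to $H^4(Y,Y\setminus K)$, as does $\rho^*\sum\Delta_i$. By Lemma 1.1 it suffices to compare the two lifts on a compact component $C$ of a fiber of $K$.

The second lift gives the number of points of $\rho$ in $C$. The first is a relative characteristic number in $\frac14\mathbb Z$. By Chern–Weil theory it is close to the excess of the normalized energy of $A$ in $C$ over that of the reducible. By the definition of the Uhlenbeck topology, this excess is close to the number of points of $\rho$ in $C$. So for small $U$ the two agree. ∎

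By (1.2), the class $u$ is independent of all choices in a small enough neighborhood of $F$.

### 1.2: Segre Classes

Let Res denote the coefficient of $u^{-1}$. By Poincaré duality there is a symmetric class $\sigma_r\in H^*(\mathcal X^r)[u,u^{-1}]$, unique modulo polynomials in $u$, such that
$$\langle u^j\rho^*\theta,[D]\rangle=\frac1{r!}\,\mathrm{Res}\int_{\mathcal X^r}u^j\theta\,\sigma_r\qquad(j\ge0,\ \theta\in H^*(\Sigma^r)).\tag{1.3}$$
We call it the *Segre class* of the family. Identities involving Segre classes are always meant modulo polynomials in $u$.

When $B$ is a point, write $h$ and $\mathrm{pt}$ also for the Poincaré duals of $h$ and $\mathbf 1$. Slanting (1.1) gives
$$\bar\mu(h)=-\tfrac12bu+\rho^*\sum h_i,\qquad\bar\mu(\mathbf 1)=-\tfrac14u^2+\rho^*\sum\mathrm{pt}_i .$$
These hold off closed sets of codimension at least $6$ and $8$ respectively. By $(*)$ they may be used in any pairing with $D$. Thus
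$$\delta_P(\alpha)(e^{h+\kappa\mathbf 1})=\mathrm{Res}\;e^{-bu/2-\kappa u^2/4}\,\frac1{r!}\int_{X^r}\sigma_r\prod_ie^{h_i+\kappa\,\mathrm{pt}_i}.\tag{1.4}$$

Let $V\in K(B)$ be the index of $d^*+d^+$ twisted by $L$. It has rank $N=-\alpha^2-2$, which may be negative. For a bundle with Chern roots $v_i$ put $e(\cdot)=\prod(u+v_i)$, and extend this multiplicatively to $K(B)$. Set
$$\sigma=1/e(V)\in H^*(B)[u,u^{-1}].\tag{1.5}$$

**Lemma 1.3.** $\sigma_0=\sigma$.

*Proof.* Write $V=V_1-V_2$ with $V_1,V_2$ vector bundles. The Kuranishi model presents $U$ as the zero set, modulo $S^1$, of an equivariant map from $V_1$ to $V_2\oplus\mathbb R$. On the zero section, the last component cuts out $B_\alpha$ transversally. So the link is dual to the Euler class of $V_2\otimes\mathcal O(1)$ in the projective bundle of $V_1$ over $B_\alpha$.

The universal bundle there is $\mathbb R\oplus(L\otimes\mathcal O(1))$, so $u=c_1(\mathcal O(1))$. Integration along the fibers sends a polynomial $\psi(u)$ to $\mathrm{Res}\,\psi/e(V_1)$. Finally, $B_\alpha\to B$ has degree one, because $B_\alpha$ separates the two ends of $B\times[-1,1]$. ∎

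Over a point $\sigma=u^{-N}$, and (1.4) gives the known formula for $r=0$:
$$(-1)^{d+l}2^d\,\delta_P(\alpha)(h^m\mathbf 1^l)=b^m.\tag{1.6}$$

### 1.3: The Family of Blow-Ups

Identify a neighborhood of $x\in X_s$ with a ball in $T_x$ by an exponential map, and blow up the origin. The resulting manifolds $X_s\#\overline{\mathbb{CP}}^2$ form a bundle $\hat{\mathcal X}\to\mathcal X$. The blow-down map $\beta:\hat{\mathcal X}\to\mathcal X^2$ has the center of the blow-up as its first coordinate $x_0$. We pull $\alpha$ back from the second coordinate.

Write $E$ for the exceptional divisor, which is the projective bundle of $T$, and also for its dual class. The vertical tangent bundle of $\hat{\mathcal X}$ is complex, with first Chern class $c_1-E$. Put
$$a=u+\alpha,\qquad\nu_\pm=c_1\pm a,\qquad Q(\nu)=\nu^2-c_1\nu+c_2,\qquad\Pi_\pm=\pm a\,\nu_\pm\,Q(\nu_\pm).$$
In a product with $E$ or with the diagonal class $\Delta$, it does not matter from which coordinate a class is pulled back. The usual formulas for a blow-up read
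$$\beta^*\Delta=c_1E-E^2,\qquad E\,Q(E)=0,\qquad\beta_*1=1,\qquad\beta_*E=0,\qquad\beta_*E^2=-\Delta.\tag{1.7}$$
They give $(\nu-E)\big(Q(\nu)+(\nu-c_1)E+E^2\big)=\nu Q(\nu)$. Hence, when $\nu$ and $Q(\nu)$ are invertible,
$$\beta_*\frac{E^k}{\nu-E}=\frac{\delta_{k0}}{\nu}-\Delta\,\frac{\nu^{k-1}}{Q(\nu)}\qquad(k=0,1,2).\tag{1.8}$$

**Lemma 1.4.** *The class (1.5) equals $\sigma$ for $(\hat{\mathcal X},\alpha)$, and equals $\sigma/\Pi_\pm$ for $(\hat{\mathcal X},\alpha\pm2E)$.*

*Proof.* Let $\chi$ denote the Dolbeault index. Comparing symbols gives $V=-\chi(L)-\chi(L\otimes\det T^*)$. Blowing up twists $\det T^*$ by $\mathcal O(E)$.

By excision, the change in an index can be computed in the holomorphic model near $E$. There pullback does not change $\chi$, and
$$\chi(L(kE))-\chi(L((k-1)E))=L\otimes\chi(E,\mathcal O(-k)).$$
For $k=-1,0,1,2,3$ the last factor is $T^*$, $1$, $0$, $-\det T$, $-\det T\otimes T$ respectively. So $V$ is unchanged for the class $\alpha$. It increases by $L\otimes(1+T+\det T)$ for $\alpha+2E$, and by $L\otimes(1+T^*+\det T^*)$ for $\alpha-2E$. On these two bundles $e(\cdot)$ is $a(a^2\pm c_1a+c_2)(a\pm c_1)=\Pi_\pm$. ∎

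### 1.4: The Blow-Up Relation

Give the blow-up of $T_x$ a metric, depending smoothly on $(x,t)$, which agrees at infinity with the constant metric $g_{s,t}(x)$. Shrink it by a factor $\lambda$, and splice it to $g_{s,t}$ at distance $\sqrt\lambda$ from $x$. Conformally this is the usual connected sum metric. Take $\lambda_i\to0$, and make the $i$th family of metrics generic by a perturbation which tends rapidly to zero.

As $i\to\infty$ the period points tend to $\omega_{s,t}$, and the harmonic form of $\alpha+2nE$ tends to $\alpha_{s,t}$ away from $x$. So for large $i$, $\hat{\mathcal X}$ is a family for each of the classes $\alpha$ and $\alpha\pm2E$. Call the Segre classes of these families $\hat\sigma_r$ and $\hat\sigma_r^\pm$. We write $\beta$ also for the blow-down $\hat{\mathcal X}^r\to\mathcal X\times\mathcal X^r$, where the first power is taken over $\mathcal X$. The exceptional class of the $j$th factor is $E_j$.

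**Proposition 1.5.** *For $r=1,2$ and large $i$, the following holds modulo $\tau^3$ on $\mathcal X\times\mathcal X^r$:*
$$\beta_*\big(e^{\tau\sum_jE_j}\,\hat\sigma_r\big)-\sum_\pm\sum_{j=1}^r\Delta_j\,e^{\tau\nu_\pm}\,\beta_*\big(e^{\tau\sum_{k\ne j}E_k}\,\hat\sigma^\pm_{r-1}\big)\equiv\sigma_r .$$

*Proof.* We evaluate one integral on the blow-up in two ways.

*The degeneration.* Let $\hat M_i$ be the parametrized Uhlenbeck space for the $i$th metrics, with the same $w_2$ and $p_1$ as $\overline M$, oriented by the lift $\alpha$. Put $M'=\mathcal X\times\overline M$. By Uhlenbeck's theorem, a sequence of points of the $\hat M_i$ with $i\to\infty$ has a subsequence converging to a point of $M'$. Here any energy lost in the $\overline{\mathbb{CP}}^2$ summand or in the neck is recorded as a singular point at $x$. Its multiplicity is an integer, since $p_1\equiv\alpha^2\pmod 4$ for the limiting bundle too. So $\mathcal N=M'\sqcup\bigsqcup_i\hat M_i$ is a compact metrizable space. The connected sum theorem [DK, §§7.2–7.3, 9.3] says the following.

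(CS) *An irreducible point of the top stratum of $M'$ has a neighborhood in $\mathcal N$ of the form $O\times\{i_0,i_0+1,\dots,\infty\}$, where $O$ is a coordinate ball. This identification preserves orientations.*

Let $\mathcal U\subset\mathcal N$ be a small open neighborhood of $\mathcal X\times F$, and discard finitely many $i$ whenever convenient. The energy bound allows only finitely many classes of reducibles. A reducible of class $\alpha'+2nE$ tends to one of class $\alpha'$ with $n^2$ extra singular points at $x$. So the reducibles in $\mathcal U\cap\hat M_i$ are exactly the sets $\hat F_n$ of class $\alpha+2nE$ and level $r-n^2$, for $n=0,\pm1$. Let $\mathcal W\subset\mathcal U$ be the set of irreducibles. Its complement in $\mathcal U$ is compact, and we let $\eta\in H^1_c(\mathcal W)$ be the coboundary of $1$ on that complement.

Extend $1\times\rho$ to a map $\rho:\mathcal U\to\mathcal X\times\Sigma^r$ over $\mathcal X$. Define $u\in H^2(\mathcal W)$ by (1.2), using the same formula for $\phi$, but add the $\epsilon$-ball about $x$ to $K$. If this gives three balls which meet pairwise, double their radii. Then $K$ is closed and its fibers have contractible components, so Lemma 1.1 still applies. On $M'$ we recover the old $u$.

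Near $\hat F_n$ we recover the class $u$ of the family $(\hat{\mathcal X},\alpha+2nE)$. Indeed, $E$ vanishes off $K$. On $\hat F_n$ the two sections $\phi$ are positive multiples of each other off $K$, because the harmonic forms converge. So they are homotopic nearby, and the uniqueness in (1.2) applies. Moreover, on $\hat F_n$ the map $\rho$ is close to $(x,\hat{\mathbf x})\mapsto(x,\beta\hat{\mathbf x}+n^2x)$, and hence homotopic to it.

Let $\mu(E)$ be the integral of $-\frac14p_1(\mathbb P)$ along the exceptional spheres. We use it on the part of $\mathcal W\cap\hat M_i$ with at most one singular point, and with none on $E$. The complement has codimension at least $6$. Take $k\le2$, and let $\xi=\eta\,u^j\rho^*\theta$ have degree $2k$ less than $\dim\hat M_i$. By $(*)$ the number
$$J_k=\int_{\mathcal W\cap\hat M_i}\mu(E)^k\,\xi$$
is well defined.

*Evaluation in the limit.* Let $k=1$ or $2$. The closed set $S\subset\mathcal W\cap M'$ where $x$ is a singular point has codimension $8$ in $M'$. So $\xi$ comes from $H^*_c(\mathcal O)$, for some relatively compact open subset $\mathcal O$ of $\mathcal W\setminus S$. On $\mathcal O\cap\hat M_i$, the energy in the $\overline{\mathbb{CP}}^2$ summand tends uniformly to zero. So for large $i$ the connections are nearly flat on the exceptional sphere. The three lowest eigensections of $\nabla_A^*\nabla_A$ then frame the adjoint bundle over that sphere. Hence the restriction of $\mathrm{ad}\,\mathbb P$ to the exceptional spheres is pulled back from $\mathcal O\cap\hat M_i$, and $\mu(E)=0$ there. Thus $J_1=J_2=0$.

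Let $k=0$. The restriction of $\xi$ to $M'$ is a combination of orientation classes of small balls in the top stratum. By (CS), each of these extends to a class on $\mathcal W$ with the same integral for all large $i$. The difference between $\xi$ and the combination of these extensions comes from $H^*_c(\mathcal W\setminus M')$, so it vanishes on all but finitely many $\hat M_i$. Thus $J_0=\int_{M'}\xi$. The three numbers $J_k$ are therefore obtained by pairing $u^j\theta$, as in (1.3), with the right side of the proposition.

*Evaluation on the links.* On $\hat M_i$, the class $\eta$ is the sum of the corresponding classes of the $\hat F_n$. Near $\hat F_n$, the orientation given by $\alpha$ is $(-1)^n$ times the one given by $\alpha+2nE$. By (1.7), integration along the exceptional spheres sends $E$ to $-1$ and $E^2$ to $-c_1$. So Lemma 1.2 gives, near $\hat F_n$,
$$\mu(E)=na+n^2c_1+\sum_jE_j .$$
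For $n=\pm1$ the first two terms add up to $\nu_\pm$, and the extra singular point at $x$ contributes the factor $\Delta_j$. Hence the numbers $J_k$ are also obtained by pairing $u^j\theta$ with the left side of the proposition.

Only finitely many $j$ and linearly independent $\theta$ are involved, so one large $i$ serves for all of them. ∎

## 2: First Order Reducibles

Put $f=2/(c_1^2-a^2)\in H^*(\mathcal X)[u,u^{-1}]$, and put
$$w_\pm=e^{\tau\nu_\pm}/\Pi_\pm,\qquad w=w_++w_- .$$
For the family $(\hat{\mathcal X},\alpha)$, the class corresponding to $f$ is
$$\hat f=\frac2{(\nu_+-E)(\nu_--E)}=\frac1a\left(\frac1{\nu_--E}-\frac1{\nu_+-E}\right).$$
Applying (1.8) to the two fractions gives
$$\beta_*(e^{\tau E}\hat f)\equiv f+\Delta w\pmod{\tau^3}.\tag{2.1}$$

**Lemma 2.1.** *For every family, $\sigma_1=\sigma f$.*

*Proof.* Put $\varepsilon=\sigma_1-\sigma f$ and $\hat\varepsilon=\hat\sigma_1-\sigma\hat f$. By Lemmas 1.3 and 1.4, Proposition 1.5 reads $\beta_*(e^{\tau E}\hat\sigma_1)-\sigma\Delta w\equiv\sigma_1$. Subtracting $\sigma$ times (2.1) leaves $\beta_*(e^{\tau E}\hat\varepsilon)\equiv\varepsilon$. Therefore
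$$\Delta\varepsilon=\Delta\,\beta_*\hat\varepsilon=\beta_*\big((c_1E-E^2)\hat\varepsilon\big)=0 .$$
Integrating over $x_0$ gives $\varepsilon=0$. ∎

Now let $B$ be a point. Expanding $f=-2a^{-2}-2c_1^2a^{-4}$, we find
$$I_1:=\int_Xf\,e^{h+\kappa\,\mathrm{pt}}=-u^{-4}\big(qu^2+2\kappa u^2-4bu+6\alpha^2+2p_+\big).\tag{2.2}$$
In (1.4) we have $\sigma=u^{-N}$ and $d=N+4r-1$. So a monomial $\sigma\,u^{-4r}(bu)^i(qu^2)^j(\kappa u^2)^k$ in $\frac1{r!}\int_{X^r}$ contributes
$$(-2)^i\,4^j\,(-4)^k\,m_{(i+2j)}\,l_{(k)}\,b^{m-2j}q^j\tag{2.3}$$
to $(-1)^{d+l}2^d\,\delta_P(\alpha)(h^m\mathbf 1^l)$. For $r=1$ we have $\alpha^2=1-d$, and we obtain the following.

**Proposition 2.2.** *If $\alpha^2=p_1(P)+4<0$, then*
$$(-1)^{d+l+1}2^d\,\delta_P(\alpha)(h^m\mathbf 1^l)=(2d+2p_++6-24l)\,b^m+4m_{(2)}\,b^{m-2}q .$$

## 3: Second Order Reducibles

Our result for two singular points is the following.

**Proposition 3.0.** *If $\alpha^2=p_1(P)+8<0$, then*
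$$\begin{aligned}(-1)^{d+l}2^d\,\delta_P(\alpha)(h^m\mathbf 1^l)={}&\big(2d^2+4dp_++2p_+^2+13d+10p_++21+l(288l-48d-48p_+-408)\big)\,b^m\\&+(16d+16p_++32-192l)\binom m2b^{m-2}q+8m_{(4)}\,b^{m-4}q^2 .\end{aligned}$$

We first show that $\sigma_2$ is a product up to a class on the diagonal. We then use the same relation again to compute that class.

### 3.1: Away From the Diagonal

For the families $(\hat{\mathcal X},\alpha\pm2E)$, the classes corresponding to $f$ are
$$\hat f^\pm=\frac2{(\nu_\pm+E)(\nu_\mp-3E)} .$$
Lemmas 1.4 and 2.1 give $\hat\sigma_1^\pm=\sigma\hat f^\pm/\Pi_\pm$.

By (1.7), any power series $\psi(E)$ with coefficients from $\mathcal X$ satisfies $\beta_*\psi=\psi(0)+\Delta\,\ell(\psi)$, for a unique class $\ell(\psi)$ on $\mathcal X$. Put
$$v_\pm=\ell(e^{\tau E}\hat f^\pm),\qquad R(\tau)=2w_+v_++2w_-v_--w^2 .$$
Let $\varepsilon=\sigma_2-\sigma f_1f_2$ and $\hat\varepsilon=\hat\sigma_2-\sigma\hat f_1\hat f_2$, where subscripts indicate the factor. Write $\mathbf E=E_1+E_2$. By (2.1), the left side of Proposition 1.5 is
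$$\beta_*(e^{\tau\mathbf E}\hat\varepsilon)+\sigma(f_1+\Delta_1w)(f_2+\Delta_2w)-\sigma\sum_\pm w_\pm\big(\Delta_1(f_2+\Delta_2v_\pm)+\Delta_2(f_1+\Delta_1v_\pm)\big).$$
The terms with a single $\Delta_j$ cancel, and the proposition becomes
$$\beta_*(e^{\tau\mathbf E}\hat\varepsilon)\equiv\varepsilon+\sigma\,\Delta_1\Delta_2\,R(\tau)\pmod{\tau^3}.\tag{3.1}$$

**Lemma 3.1.** *For every family, $\varepsilon=\iota_*\gamma$ for some class $\gamma$ on $\mathcal X$, where $\iota:\mathcal X\to\mathcal X^2$ is the diagonal.*

*Proof.* By (1.7), $\beta^*(\Delta_1+\Delta_2)=c_1\mathbf E-\mathbf E^2+2E_1E_2$. Multiply by $\hat\varepsilon$, apply $\beta_*$, and use (3.1). Both $\beta_*(E_1E_2\hat\varepsilon)$ and all multiples of $\Delta_1\Delta_2$ are pushed forward from $\{x_0=x_1=x_2\}$. Hence so is $(\Delta_1+\Delta_2)\varepsilon$. Integrating over $x_0$ shows that $2\varepsilon$ is pushed forward from $\{x_1=x_2\}$. ∎

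### 3.2: The Diagonal

**Lemma 3.2.** *When $B$ is a point, $\gamma=\sigma g$, where*
$$g=-10\,a^{-6}-(84c_1^2-16c_2)\,a^{-8}.$$

*Proof.* Lemma 3.1 applies to the family $(\hat{\mathcal X},\alpha)$ as well, so $\hat\varepsilon$ is the pushforward of a class $\hat\gamma$ from the diagonal. On the diagonal $\mathbf E=2E$. Since $(1\times\iota)_*$ is injective, (3.1) becomes
$$\beta_*(e^{2\tau E}\hat\gamma)\equiv\gamma+\sigma\Delta R(\tau)\pmod{\tau^3}.$$
Insert this in $\Delta\,\beta_*\hat\gamma=\beta_*\big((c_1E-E^2)\hat\gamma\big)$, use $\Delta^2=c_2\Delta$, and integrate over $x_0$. The result is
$$\gamma=-\sigma\,[R],\qquad\text{where }[R]=Q\big(\tfrac12\partial_\tau\big)R\,\big|_{\tau=0}.$$

It remains to expand $[R]$ on $X$, where classes of degree above four vanish. We have
$$Q\Big(\frac{\nu_++E}2\Big)\hat f^+=\frac{E-\nu_-}{2(\nu_--3E)}+c_2\hat f^+=-\frac16-\frac{\nu_-/9}{\nu_-/3-E}+c_2\hat f^+ .$$
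The class $[w_+v_+]$ is $\Pi_+^{-1}$ times $\ell$ of this expression. Formula (1.8) computes $\ell$ of the middle term. In the last term only the leading part of $\ell(\hat f^+)$ matters. This is minus the coefficient of $E^2$ in $-2/\big((a+E)(a+3E)\big)$, which is $26a^{-4}$. Hence
$$[w_+v_+]=\frac1{\Pi_+}\left(\frac3{(a-c_1)(a+2c_1)+9c_2}+\frac{26c_2}{a^4}\right)=\frac3{a^6}-\frac{9c_1}{a^7}+\frac{24c_1^2-4c_2}{a^8}.$$
Directly from the definition of $w_\pm$,
$$[w_+^2]=\frac{Q(\nu_+)}{\Pi_+^2}=\frac1{a^6}-\frac{3c_1}{a^7}+\frac{6c_1^2-c_2}{a^8},\qquad[w_+w_-]=\frac{Q(c_1)}{\Pi_+\Pi_-}=\frac{c_2}{a^8}.$$
Replacing $a$ by $-a$ gives $[w_-v_-]$ and $[w_-^2]$. Adding, we get $[R]=10a^{-6}+(84c_1^2-16c_2)a^{-8}$. ∎

**Remark.** The two coefficients of $g/4$ are $-\frac52$ and $48-25p_+$. These are the numbers which [Le, Proposition 3.3.19] extracts from the ADHM construction.

### 3.3: The Pairing

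*Proof of Proposition 3.0.* We have shown that $\sigma_2=\sigma(f_1f_2+\iota_*g)$. So the factor $\frac12\int_{X^2}$ in (1.4) equals $\sigma(\frac12I_1^2+I_2)$, where $I_1$ is given by (2.2) and
$$I_2=\frac12\int_Xg\,e^{2h+2\kappa\,\mathrm{pt}}=-u^{-8}\big(10qu^2+10\kappa u^2-60bu+105\alpha^2+50p_+-96\big).$$
Now $\alpha^2=5-d$. Put $\Lambda=8m-8l+6\alpha^2+2p_+=2d+2p_++30-24l$. By (2.3), $\frac12I_1^2$ contributes
$$\big(\tfrac12\Lambda^2-32d+32l\big)b^m+4(\Lambda-16)\,m_{(2)}\,b^{m-2}q+8m_{(4)}\,b^{m-4}q^2,$$
and $I_2$ contributes
$$(280l-15d-50p_+-429)\,b^m-40\,m_{(2)}\,b^{m-2}q .$$
Their sum is the stated formula. This completes the proof of the Theorem. ∎

**Remark.** For $\alpha^2<-1$, Propositions 2.2 and 3.0 are the formulas of [Le]. In the 1996 preprint of that paper, the factor $\binom m2$ appears in Propositions 3.1.2 and 3.2.2 but is dropped from Proposition 3.0.

For $\alpha^2=-1$ the preprint prints separate formulas, which differ from ours. The following example shows that they need this correction. Take $X=\mathbb{CP}^2\#\overline{\mathbb{CP}}^2$ with standard classes $H,E$ and lift $c=-E$, so that $p_+=8$. The Donaldson invariants vanish in the chambers next to $H-E$ and $H+E$ (Qin's lemma, see [G, §2]). So the signed difference terms between these chambers must sum to zero.

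* For $d=2$ and $z=\mathbf 1$, the classes are $-E$ and $\pm2H-3E$. Our formulas give $\frac12-\frac14-\frac14=0$. The preprint has $-\frac12$ for the first term.
* For $d=6$ and $z=\mathbf 1^3$, the classes are $-E$, $\pm2H-3E$, $\pm4H-5E$ and $-3E$. Our formulas give $\frac1{64}(77-2\cdot38-2\cdot1+1)=0$. The preprint has $627$ in place of $77$.
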